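# On the Corner Points of the Capacity Region of a K-User Gaussian Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costa's conjecture, proved by Polyanskiy and Wu, locates the corner points of the capacity region of a two-user Gaussian interference channel (GIC). With three or more users, a receiver can cancel the sum of several interferers without decoding any of them, and the two-user argument no longer locates the corner points. This paper proves the K-user analogue of Costa's converse for arbitrary codes and all signal-to-noise ratios. If the rates are maximized one after another, then successive decoding at the first receiver cannot be improved upon. This determines all $K!$ corner points of every symmetric GIC with cross-link gain $0<a\le 1+P$, and corner points of large classes of asymmetric channels. For weak three-user GICs, a necessary and sufficient condition is given for the successive-decoding point to be the corner point. The converse is stable under small rate losses, and it extends to multiple antennas under a rank condition.

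## 1. Introduction

A $K$-user GIC in standard form is given by
$$Y_j=\sum_{k=1}^K h_{jk}X_k+Z_j,\qquad j=1,\dots,K,$$
where $h_{jj}=1$ and the noise samples are i.i.d. standard Gaussian. Write $a_{jk}=h_{jk}^2$. User $k$ maps a uniform message $M_k$ of rate $r_k$ to a codeword $X_k$ of length $n$, with $\mathbb E\|X_k\|^2\le nP_k$ and $P_k>0$. The messages are independent, and receiver $k$ decodes $M_k$. The capacity region $\mathcal C$ is the closure of the set of rates achievable with vanishing average error probability. Logarithms are natural, and $C(x)=\frac12\log(1+x)$.

The channel is *weak* if $0<a_{jk}<1$ for all $j\ne k$. It is *symmetric* if $P_k=P$ for all $k$ and $a_{jk}=a$ for all $j\neq k$.

Each ordering of the users defines a *corner point* of $\mathcal C$. The first user takes its largest rate, the second takes the largest rate that remains possible, and so on. For $K=2$ this is the usual notion [1], [2]. After relabeling, the ordering is $1,\dots,K$.

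If receiver 1 decodes the users successively, from user $K$ down to user 1, it supports the rates
$$R_k^*=C\!\left(\frac{a_{1k}P_k}{1+\sum_{j<k}a_{1j}P_j}\right),\qquad k=1,\dots,K. \tag{1}$$
The two questions posed in [2] then take the following form.

**Question 1.** If users $1,\dots,k-1$ operate at the rates (1), can any code give user $k$ more than $R_k^*$?

**Question 2.** When these rates are used, must receiver 1 be able to identify the individual interfering messages?

This paper answers the first question negatively. It answers the second affirmatively, in the sense of vanishing equivocation per symbol.

### 1.1 On the Corner Points for Two Users

Costa [1] proposed the answer for $K=2$. Sason [2] discussed the gap in the original argument and derived bounds that are asymptotically tight at high power. The conjecture was proved by Polyanskiy and Wu [3], using the Wasserstein continuity of entropy. Related approaches are due to Bustin, Poor and Shamai [4] and to Rioul [5]. Gohari and Nair [6] bounded the slope of the boundary at this corner.

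### 1.2 On Interference Alignment with Three or More Users

For $K\ge3$, the method of [3] shows that a user at its single-user capacity forces its receiver to resolve the *aggregate* interference. This is much weaker than resolving the individual interferers, since lattice codes have decodable sums [7], [8].

**Example 1.** Consider three users where only receiver 1 is interfered with. Let $a_{12},a_{13}\le1$ and $a_{12}P_2=a_{13}P_3=S(1+P_1)$, with $S>3/2$. Receiver 1 can decode and remove the sum of two lattice codewords [8], [9]. This achieves
$$\Big(C(P_1),\ \tfrac12\log(\tfrac12+S),\ \tfrac12\log(\tfrac12+S)\Big),$$
which lies outside the multiple-access region of receiver 1. The second rate is within $1/(4S)$ of $R_2^*=C(S)$, and the third is unbounded in $S$.

The two-user converse, applied to each pair of users, gives only $R_3\le C(S)$. Theorem 1 below shows that $R_1=R_1^*$ and $R_2=R_2^*$ force
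$$R_3\le C\Big(\frac S{1+S}\Big)<\tfrac12\text{ bit}.$$
For $S=100$, the last $0.004$ bit of user 2 thus costs user 3 more than $2.8$ bits.

Constant-gap results such as [8] and [10] therefore do not locate the corner points, even approximately. The converse of Baccelli, El Gamal and Tse [11] concerns random Gaussian codebooks, which do not align. The exact results in [12], [13] concern the sum capacity of special channels, such as degraded ones. To our knowledge, the converse below is new for every $K\ge3$.

### 1.3 Organization of this paper

Section 2 proves the converse. Section 3 derives exact corner points from it. Section 4 summarizes the results and lists what remains open.

## 2. On the Corner Points of the Capacity Region of a K-User GIC

The proof is the same for multiple antennas, so the converse is stated for the real vector channel $Y_j=\sum_kH_{jk}X_k+Z_j$. Let $d$ be the number of antennas at receiver 1, and set $\Sigma_0=I$. For $k=1,\dots,K$, let $Q_k$ maximize
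$$\log\det\big(\Sigma_{k-1}+H_{1k}QH_{1k}^T\big)$$
over $Q\succeq0$ with $\operatorname{tr}Q\le P_k$, and define
$$\Sigma_k=\Sigma_{k-1}+H_{1k}Q_kH_{1k}^T,\qquad R_k^*=\frac12\log\frac{\det\Sigma_k}{\det\Sigma_{k-1}}. \tag{2}$$
In the scalar case, (2) is (1).

**Theorem 1.** *Suppose that $\Sigma_1\succ I$ and that $H_{12},\dots,H_{1K}$ are injective. In the scalar case, this only requires $a_{1k}>0$ for all $k$. Let $\theta_m=4^{1-m}$. There is a constant $c$, depending only on the channel and the powers, such that the following holds for $0<\varepsilon\le1$ and $2\le m\le K$.*

1. *If $(R_1,\dots,R_K)\in\mathcal C$ and $R_j\ge R_j^*-\varepsilon$ for all $j<m$, then*
$$R_m\le R_m^*+c\,\varepsilon^{\theta_m}.$$
2. *If a code has $r_j\ge R_j^*-\varepsilon$ for all $j<m$, and $H(M_j|Y_j)\le n\varepsilon$ for all $j\le m$, then*
$$H(M_1,\dots,M_m\mid Y_1,M_{m+1},\dots,M_K)\le c\,n\,\varepsilon^{\theta_m}.$$

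*Consequently, if $R^*=(R_1^*,\dots,R_K^*)$ belongs to $\mathcal C$, then it is the corner point for the ordering $1,\dots,K$.*

The proof relies on two lemmas and on a rigidity property of capacity-achieving codes (Theorem 2).

### 2.1 Preliminaries

Vectors are blocks of $n$ symbols, and fixed matrices act on each symbol. The letters $Z,Z',Z''$ denote standard Gaussian vectors, independent of each other and of the signals. Let $\gamma_\Sigma$ be the law of $n$ i.i.d. $\mathcal N(0,\Sigma)$ symbols. The notation $f\lesssim g$ means that $f\le cg$ for a constant that does not depend on $n$, on the code, or on the small parameters $\delta$ and $\varepsilon$.

For jointly distributed $B$ and $W$, with $\mathbb E\|B\|^2<\infty$, define
$$\iota(B|W)=I(B;B+Z'\mid W).$$
When this quantity is small compared with $n$, we say informally that $W$ *resolves* $B$.

We use a standard degradation fact. If $N_2^TN_2\preceq N_1^TN_1$, then $N_2=JN_1$ for a contraction $J$. Hence
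$$\text{the channel } v\mapsto N_2v+Z \text{ is a degraded version of } v\mapsto N_1v+Z. \tag{3}$$

**Lemma 1.** *For $\Lambda\succeq0$, let $\phi(\Lambda)=I(B;\Lambda^{1/2}B+Z'\mid W)$.*

1. *The function $\phi$ is nondecreasing, and $I(B;NB+Z'|W)=\phi(N^TN)$.*
2. *For $\Lambda,\Lambda'\succeq0$ and an integer $\ell\ge1$,*
$$\phi(\Lambda+\ell\Lambda')-\phi(\Lambda)\le \ell\,[\phi(\Lambda+\Lambda')-\phi(\Lambda)],\qquad \phi(\Lambda+\Lambda')-\phi(\Lambda)\le\tfrac12\mathbb E\langle B,\Lambda'B\rangle .$$
3. *For a fixed matrix $N$, $\iota(NB|W)\lesssim\iota(B|W)$. Also,*
$$\iota(B_1+B_2|W)\le2\iota(B_1|W)+2\iota(B_2|W).$$

*Proof.* Item 1 follows from (3).

By Item 1, $\phi(\Lambda+\Lambda')-\phi(\Lambda)$ is the information in one further observation $\Lambda'^{1/2}B+Z''$. Given $B$, this observation is independent of all the others, so additional conditioning can only decrease its information. The increment is therefore nonincreasing in $\Lambda$, which gives the first inequality in Item 2. The second is the Gaussian maximum-entropy bound.

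For Item 3, take an integer $\ell$ with $N^TN\preceq\ell I$. Then $\phi(N^TN)\le\ell\phi(I)$. Finally, a unit-noise observation of $B_1+B_2$ can be formed from $\sqrt2B_1+Z'$ and $\sqrt2B_2+Z''$. The information in this pair is at most the sum of the two individual informations. ∎

Two published inequalities are needed for the quadratic Wasserstein distance, denoted here by $d_2$. Talagrand's inequality [14] states that
$$d_2^2(G,\gamma_\Sigma)\le2\|\Sigma\|\,D(G\|\gamma_\Sigma). \tag{4}$$
By [3, Corollary 4], if $B,\tilde B\in\mathbb R^p$ have second moments at most $pS$, then
$$|h(B+Z)-h(\tilde B+Z)|\le\big(3\sqrt{1+S}+4\sqrt S\big)\sqrt p\;d_2(B+Z,\tilde B+Z). \tag{5}$$

In the rest of this subsection and in the next one, $X$ and $A$ are independent, their second moments are $\lesssim n$, and
$$D(X+Z\,\|\,\gamma_\Sigma)\lesssim n\delta^2 \tag{6}$$
for a fixed $\Sigma\succeq I$ and some $0<\delta\le1$. For example, $X$ may be a codeword of a code that nearly achieves capacity. Put
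$$g(\Lambda)=I(A;\Lambda^{1/2}A+Z).$$
The next lemma is the Gaussian replacement step of [3], with a second observation added.

**Lemma 2.** *Under (6), $|h(X+Z)-h(\gamma_\Sigma)|\lesssim n\delta$. Moreover, uniformly over matrices $N_1,N_2$ of bounded norm,*
$$\big|I(A;\,X+N_1A+Z,\ N_2A+Z')-g\big(N_1^T\Sigma^{-1}N_1+N_2^TN_2\big)\big|\lesssim n\delta .$$

*Proof.* Let $X^*\sim\gamma_{\Sigma-I}$. By (4), $X+Z$ and $X^*+Z$ can be coupled at root mean-square distance $\lesssim\sqrt n\,\delta$, independently of $(A,Z')$. The first claim follows from (5).

The mutual information equals
$$h(X+N_1A+Z,\,N_2A+Z')-h(X+Z)-h(Z').$$
By (5), replacing $X$ with $X^*$ changes each entropy by $\lesssim n\delta$. After the replacement, whitening the noise and applying Lemma 1 gives the stated value of $g$. ∎

### 2.2 The Linear Combinations That a Receiver Can Resolve

Let $\alpha=I-\Sigma^{-1}$. For a scalar signal of power $S$, this is the dirty-paper coefficient $S/(1+S)$ of [15].

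**Theorem 2.** *Assume (6), and let $W=X+A+Z$. If a fixed matrix $L$ satisfies $\iota(X+LA\,|\,W)\lesssim n\delta$, then*
$$\iota\big((L-\alpha)A\,\big|\,W\big)\lesssim n\sqrt\delta .$$

The idea is clearest for $L=I$. A receiver that knows $X+A$ can add a weak, noisy copy of $A$ to it. The copy costs energy quadratic in its amplitude, but it strengthens $A$ by an amount linear in its amplitude. Since $X$ together with the noise acts as Gaussian noise, the receiver gains signal-to-noise ratio without gaining information. This is possible only if there is nothing left to learn about $A$.

*Proof.* Write $B=X+LA$, $F=I-L$ and $\Gamma=L-\alpha=\Sigma^{-1}-F$. Let
$$\ell=\lceil2/\sqrt\delta\rceil,\qquad\eta=1/\ell\le\tfrac12,\qquad t=\eta\big(\|F^T\Gamma+\Gamma^TF\|+\|\Gamma\|^2\big).$$
Define $N_1$ and $N_2$ by
$$N_1=I+\eta\Gamma,\qquad N_2^TN_2=tI-\eta(F^T\Gamma+\Gamma^TF)-2\eta^2\Gamma^T\Gamma .$$
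The last matrix is positive semidefinite by the choice of $t$.

For $x,a\in\mathbb R^d$, put $b=x+La$, so that $x+a=b+Fa$. Then
$$\begin{aligned}\|x+N_1a\|^2+\|N_2a\|^2&=\|x+a\|^2+2\eta\langle b,\Gamma a\rangle-\eta^2\|\Gamma a\|^2+t\|a\|^2\\&\le\|x+a\|^2+\|b\|^2+t\|a\|^2 .\end{aligned}$$
By (3), applied to the joint input $(X,A)$, the pair $(X+N_1A+Z,\ N_2A+Z')$ is a degraded version of the triple $(W,\ \sqrt tA+Z',\ B+Z'')$. Therefore
$$I(A;X+N_1A+Z,\,N_2A+Z')\le I(A;W,\sqrt tA+Z')+\iota(B|W). \tag{7}$$
The last term arises because $B+Z''$ depends on the other variables only through $B$.

Let $\Lambda=\Sigma^{-1}+tI$. Using $\Sigma^{-1}-F=\Gamma$ and $\eta\le\frac12$,
$$N_1^T\Sigma^{-1}N_1+N_2^TN_2=\Lambda+2\eta\,\Gamma^T\Gamma+\eta^2\,\Gamma^T(\Sigma^{-1}-2I)\Gamma\ \succeq\ \Lambda+\eta\,\Gamma^T\Gamma .$$
Applying Lemma 2 to both sides of (7) gives
$$g(\Lambda+\eta\,\Gamma^T\Gamma)-g(\Lambda)\lesssim n\delta .$$
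By Item 2 of Lemma 1,
$$g(\Lambda+\Gamma^T\Gamma)-g(\Lambda)\lesssim\ell n\delta\lesssim n\sqrt\delta,\qquad g(\Lambda)-g(\Sigma^{-1})\lesssim nt\lesssim n\sqrt\delta .$$
Since $g$ is nondecreasing, it follows that
$$g(\Sigma^{-1}+\Gamma^T\Gamma)-g(\Sigma^{-1})\lesssim n\sqrt\delta .$$
By Lemma 2, the left side differs by $\lesssim n\delta$ from
$$I(A;W,\Gamma A+Z')-I(A;W)=\iota(\Gamma A|W).\qquad∎$$

**Remark 1.** The case $L=0$ is essentially the argument of [3]. The case $L=I$ is the new ingredient that rules out alignment. The use of an extra noisy observation is in the spirit of genie-aided and auxiliary-receiver converses [6].

**Remark 2.** The exception $L=\alpha$ is real. Let $X$ and $A$ be scalar signals of powers $S$ and $Q$. The lattice scheme of Zhu and Gastpar [9] recovers $X+\alpha A$ at the rates $C(S)$ and $\frac12\log(\alpha Q)$. When $(S-1)Q>1+S$, this pair lies outside the multiple-access region. Thus a capacity-achieving code can be aligned with another signal, but only along the dirty-paper combination. Interference cancellation requires the plain sum.

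### 2.3 Proof of Theorem 1

Fix a code with
$$r_j\ge R_j^*-2\varepsilon\quad(j<m),\qquad H(M_j|Y_j)\le n\varepsilon\quad(j\le m). \tag{8}$$
This covers Item 2. It also covers Item 1, because Fano's inequality provides such a code with $r_m\ge R_m-\varepsilon$. Define
$$U_k=H_{1k}X_k,\qquad T_k=U_1+\dots+U_k,\qquad W_k=T_k+Z_1,$$
$$e_k=H(M_1,\dots,M_k|W_k),\qquad D_k=D(W_k\|\gamma_{\Sigma_k}),$$
with $W_0=Z_1$ and $D_0=0$. Giving a receiver some of the other messages cannot increase its equivocation. Hence, for $1\le k\le m$,
$$H(M_1|W_k)\le n\varepsilon,\qquad H(M_k\mid H_{kk}X_k+Z')\le n\varepsilon. \tag{9}$$

*Step 1: an entropy balance.* The first-order condition for $Q_k$ states that every feasible $Q$ satisfies
$$\operatorname{tr}\big(\Sigma_k^{-1}(\Sigma_{k-1}+H_{1k}QH_{1k}^T)\big)\le d.$$
Apply it to the second-moment matrix of $X_k$, averaged over the block. If $G\sim\gamma_{\Sigma_{k-1}}$ is independent of $U_k$, this gives $\mathbb E\|\Sigma_k^{-1/2}(G+U_k)\|^2\le nd$. Coupling $G$ with $W_{k-1}$ by (4), we obtain
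$$\mathbb E\|\Sigma_k^{-1/2}W_k\|^2-nd\lesssim\sqrt{nD_{k-1}}+D_{k-1}.$$
Moreover,
$$h(W_k)-h(Z_1)=n\sum_{j\le k}r_j-e_k,\qquad \frac12\log\det\Sigma_k=\sum_{j\le k}R_j^*.$$
Substituting these relations into the definition of $D_k$ yields
$$D_k+n\sum_{j\le k}(r_j-R_j^*)\lesssim e_k+\sqrt{nD_{k-1}}+D_{k-1}. \tag{10}$$
For $k=1$, equations (8)–(10) give $e_1\le n\varepsilon$ and $D_1\lesssim n\varepsilon$.

*Step 2: the aggregate signal is resolved.* Let $2\le k\le m$. By (9),
$$\iota(U_1|W_k)\le H(M_1|W_k)\le n\varepsilon.$$
Apply Theorem 2 with $X=U_1$, $A=T_k-U_1$, $L=0$ and $\delta=\sqrt\varepsilon$. The matrix $I-\Sigma_1^{-1}$ is invertible, so Item 3 of Lemma 1 gives
$$\iota(T_k-U_1|W_k)\lesssim n\varepsilon^{1/4},\qquad\iota(T_k|W_k)\lesssim n\varepsilon^{1/4}. \tag{11}$$

*Step 3: the users are resolved one at a time.* We prove by induction that
$$e_k\lesssim n\varepsilon^{\theta_k}\quad(k\le m),\qquad D_k\lesssim n\varepsilon^{\theta_k}\quad(k<m). \tag{12}$$
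The case $k=1$ is in Step 1. Let $2\le k\le m$, and assume (12) for $k-1$. We claim that
$$\iota(U_k|W_k)\lesssim n\varepsilon^{\theta_k}. \tag{13}$$
For $k=2$, this is the first bound in (11). For $k\ge3$, apply Theorem 2 with
$$X=T_{k-1},\qquad A=U_k,\qquad L=I,\qquad\Sigma=\Sigma_{k-1},\qquad\delta=\varepsilon^{\theta_{k-1}/2}.$$
Condition (6) is the induction hypothesis. The other hypothesis is the second bound in (11), since $\varepsilon^{1/4}\le\delta$. Here $L-\alpha=\Sigma_{k-1}^{-1}$ is invertible and $\sqrt\delta=\varepsilon^{\theta_k}$. This proves (13).

Since $H_{1k}$ is injective, $H_{kk}X_k$ is a fixed linear function of $U_k$. By (9), (13) and Lemma 1,
$$H(M_k|W_k)\le\iota(H_{kk}X_k|W_k)+H(M_k\mid H_{kk}X_k+Z')\lesssim n\varepsilon^{\theta_k}.$$
Given $M_k$, observing $W_k$ is equivalent to observing $W_{k-1}$. Thus
$$e_k=H(M_k|W_k)+e_{k-1}\lesssim n\varepsilon^{\theta_k}.$$
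Equation (10) now becomes
$$D_k+n\sum_{j\le k}(r_j-R_j^*)\lesssim n\varepsilon^{\theta_k}. \tag{14}$$
For $k<m$, equations (8) and (14) bound $D_k$, which completes the induction.

Item 2 is the bound on $e_m$. Item 1 follows from (14) with $k=m$, using $D_m\ge0$ and (8). Finally, $R_1^*$ is the single-user capacity of user 1. Letting $\varepsilon\to0$ for $m=2,\dots,K$ proves the last statement. ∎

**Remark 3.** The corresponding statement fails for binary channels. Let $Y_1=X_1\oplus X_2\oplus X_3\oplus Z$, where $Z$ is Bernoulli noise and $X_1$ has a Hamming-weight constraint. Let the other two links be noiseless. Users 2 and 3 can share a linear code that achieves capacity against $X_1\oplus Z$. Both then attain that capacity while user 1 attains its own, whereas successive decoding leaves user 3 with rate zero.

## 3. The Exact Corner Points

This section considers scalar channels. All achievability statements use independent i.i.d. Gaussian codebooks at full power. Averaged over the ensemble, a codeword that is not decoded acts as Gaussian noise, so the multiple-access coding theorem applies at each receiver. Receiver 1 supports $R^*$ by successive decoding, and only the other receivers need to be checked.

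### 3.1 Symmetric Channels and Other Classes

**Theorem 3.** *The corner point for the ordering $1,\dots,K$ equals $R^*$ in each of the following cases.*

1. *All $a_{1k}$ are positive, and every $j\ge2$ satisfies at least one of the conditions*
$$\frac{a_{jk}}{1+a_{j1}P_1}\ge\frac{a_{1k}}{1+P_1}\quad\text{for all }k\ge2, \tag{15}$$
$$a_{1j}\Big(1+\sum_{k\ne j}a_{jk}P_k\Big)\le1+\sum_{k<j}a_{1k}P_k. \tag{16}$$
2. *The channel is symmetric and $0<a\le1+P$.*

*In the second case, the $K!$ corner points are the permutations of*
$$\left(C(P),\ C\Big(\frac{aP}{1+P}\Big),\ C\Big(\frac{aP}{1+P+aP}\Big),\ \dots,\ C\Big(\frac{aP}{1+P+(K-2)aP}\Big)\right).$$

*Proof.* By Theorem 1, it suffices to show that $R^*$ is achievable.

The tuple $(R_2^*,\dots,R_K^*)$ is a vertex of the multiple-access region with signal-to-noise ratios $a_{1k}P_k/(1+P_1)$. Under (15), receiver $j$ treats $X_1$ as noise and sees ratios that are at least as large. It can therefore decode users $2,\dots,K$. Under (16), receiver $j$ supports $R_j^*$ by treating all interference as noise. This proves the first case.

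A symmetric channel with $a\le1$ satisfies (15). For $1\le a\le1+P$, the rates satisfy $R_1^*\ge\dots\ge R_K^*$. Hence, for every set $\mathcal T$ of $s$ users,
$$\sum_{k\in\mathcal T}R_k^*\le\sum_{k\le s}R_k^*=C\big(P+(s-1)aP\big).$$
Every receiver gets power at least $P+(s-1)aP$ from $\mathcal T$, so every receiver can decode all the messages. ∎

**Example 2.** Condition (16) covers the following channels:

- every weak channel, once $P_1$ is sufficiently large relative to the other powers;
- every many-to-one channel with $0<a_{1k}\le1+P_1$, including Example 1;
- every weak equal-power channel with $a_{1j}\sum_{k\ne j}a_{jk}\le1$ for all $j\ge2$.

In particular, all six corner points are determined for an equal-power three-user channel whose cross-link gains lie in $(0,1/\sqrt2]$.

**Remark 4.** In the symmetric case, the total rate at every corner point is $C((1+(K-1)a)P)$. The excess rate of [2], which is the sum capacity minus the largest total rate at a corner point, is therefore known exactly whenever the sum capacity is known.

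### 3.2 A Necessary and Sufficient Condition for Weak Three-User GICs

For $\{j,k\}=\{2,3\}$, define
$$\sigma_j=\frac{P_j}{1+a_{j1}P_1},\qquad\tau_j=\frac{a_{jk}P_k}{1+a_{j1}P_1}.$$

**Theorem 4.** *The corner point of a weak three-user GIC is $(R_1^*,R_2^*,R_3)$ with $R_3\le R_3^*$. Equality holds if and only if*
$$R_j^*\le C(\sigma_j+\tau_j)-\min\{C(\tau_j),R_k^*\}\qquad\text{for }(j,k)=(2,3)\text{ and }(3,2). \tag{17}$$

*Proof.* Since the channel is weak, $R_j^*\le C(\sigma_j)$ for $j=2,3$. In particular, $(R_1^*,R_2^*,0)$ is achievable, and the first statement follows from Theorem 1.

Suppose that (17) holds. If $R_k^*\ge C(\tau_j)$, then (17) reads $R_j^*\le C(\sigma_j/(1+\tau_j))$, and receiver $j$ treats all interference as noise. Otherwise, $(R_j^*,R_k^*)$ satisfies all three multiple-access constraints at receiver $j$, with $X_1$ treated as noise. In both cases receiver $j$ decodes its message, so $R^*\in\mathcal C$.

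Conversely, take a sequence of codes that achieves $R^*$. By (12), the quantities $D_1,D_2,e_2,e_3$ are all $o(n)$. For $k=2,3$, let
$$g_k(s)=I(X_k;\sqrt sX_k+Z),\qquad s_k=a_{1k}/\Sigma_{k-1}.$$
By Lemma 2,
$$g_k(s_k)=I(M_k;W_k)+o(n)\ge nC(s_kP_k)-o(n).$$
The power constraint then implies
$$D\big(\sqrt{s_k}X_k+Z\,\|\,\gamma_{1+s_kP_k}\big)\le nC(s_kP_k)-g_k(s_k)\le o(n).$$
Scaling and adding Gaussian noise cannot increase relative entropy. The divergence is therefore $o(n)$ with any $s\le s_k$ in place of $s_k$, and Lemma 2 gives $g_k(s)=nC(sP_k)+o(n)$ for these $s$. For $s\ge s_k$ we use monotonicity. Altogether,
$$g_k(s)\ge n\min\{C(sP_k),R_k^*\}-o(n)\qquad\text{for every }s\ge0. \tag{18}$$

In the same way, $D_1=o(n)$ and $a_{j1}<1$ imply
$$D\big(h_{j1}X_1+Z_j\,\|\,\gamma_{1+a_{j1}P_1}\big)=o(n).$$
Let $V_j=h_{jk}X_k+h_{j1}X_1+Z_j$. Lemma 2 and (18) give
$$\begin{aligned}h(V_j)&=h(h_{j1}X_1+Z_j)+I(X_k;V_j)\\&\ge\frac n2\log\big(2\pi e(1+a_{j1}P_1)\big)+n\min\{C(\tau_j),R_k^*\}-o(n).\end{aligned}$$
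On the other hand, Fano's inequality and the maximum-entropy bound give
$$nR_j^*\le h(Y_j)-h(V_j)+o(n),\qquad h(Y_j)\le\frac n2\log\big(2\pi e(1+a_{j1}P_1+P_j+a_{jk}P_k)\big).$$
Combining these bounds proves (17). ∎

**Example 3.** Condition (17) can fail. Let all powers be $100$, with $a_{12}=a_{13}=a_{21}=0.95$ and $a_{23}=0.3$. Then $R_3^*=C(95/196)$ exceeds $C(\tau_2)=C(30/96)$. For $j=2$, condition (17) would require $95/101\le100/126$, which is false. The third coordinate of the corner point is therefore strictly smaller than $R_3^*$.

## 4. Summary and Outlook

Interference alignment can raise the rates of a $K$-user GIC by an unbounded amount, but it cannot improve on successive decoding at a corner point. Theorem 1 proves this for arbitrary codes and powers. Theorems 3 and 4 turn the converse into exact corner points for all symmetric channels with $0<a\le1+P$, and for explicit classes of asymmetric channels. The underlying reason is Theorem 2. Once a capacity-achieving codeword is present, resolving any scalar combination of it with the remaining signal, other than the dirty-paper combination, amounts to resolving both.

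These results concern corner points only. They do not determine the capacity region, which remains open even for two users; there, Gaussian Han–Kobayashi coding was recently shown not to be always optimal [16]. The following problems are also left open.

1. When (17) fails, the exact value of the third coordinate is not found here.
2. For a symmetric channel with $a>1+P$, the rate $R_2^*$ exceeds the single-user capacity, so $R^*$ is not achievable. Lattice alignment can then matter at the corner points.
3. The exponents $4^{1-m}$ are not claimed to be optimal. For the scalar case with $m=2$, better bounds are known [3], [6].

## References

[1] M. H. M. Costa, "On the Gaussian interference channel," *IEEE Trans. Inf. Theory*, 1985.

[2] I. Sason, "On the corner points of the capacity region of a two-user Gaussian interference channel," *IEEE Trans. Inf. Theory*, 2015; arXiv:1306.4934.

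[3] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, 2016; arXiv:1504.04419.

[4] R. Bustin, H. V. Poor and S. Shamai, "The effect of maximal rate codes on the interfering message rate," *Proc. IEEE ISIT*, 2014.

[5] O. Rioul, "At every corner: determining corner points of two-user Gaussian interference channels," arXiv:1607.02699.

[6] A. Gohari and C. Nair, "Outer bounds for multiuser settings: the auxiliary receiver approach," *IEEE Trans. Inf. Theory*, 2022.

[7] B. Nazer and M. Gastpar, "Compute-and-forward: harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, 2011.

[8] G. Bresler, A. Parekh and D. N. C. Tse, "The approximate capacity of the many-to-one and one-to-many Gaussian interference channels," *IEEE Trans. Inf. Theory*, 2010.

[9] J. Zhu and M. Gastpar, "Gaussian multiple access via compute-and-forward," *IEEE Trans. Inf. Theory*, 2017; arXiv:1407.8463.

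[10] O. Ordentlich, U. Erez and B. Nazer, "The approximate sum capacity of the symmetric Gaussian K-user interference channel," *IEEE Trans. Inf. Theory*, 2014.

[11] F. Baccelli, A. El Gamal and D. N. C. Tse, "Interference networks with point-to-point codes," *IEEE Trans. Inf. Theory*, 2011.

[12] J. Jose and S. Vishwanath, "Sum capacity of K user Gaussian degraded interference channels," arXiv:1004.2104.

[13] D. Tuninetti, "K-user interference channels: general outer bound and sum-capacity for certain Gaussian channels," arXiv:1102.3235.

[14] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, 1996.

[15] M. H. M. Costa, "Writing on dirty paper," *IEEE Trans. Inf. Theory*, 1983.

[16] R. Wydaeghe, "A counterexample to the conjectured optimality of Gaussian Han–Kobayashi coding," arXiv:2612.24778, 2026.
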